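\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the explosion criterion]{A short proof of the explosion criterion for spherically symmetric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a tree in which each vertex of generation $n$ has $f(n)$ children, with $f$ non-decreasing, and give its edges independent weights with distribution function $G$. Amini, Devroye, Griffiths and Olver proved that if $G$ is controlled near $0$, then infinitely many generations are reached in finite time exactly when $\sum_n G^{-1}(1/f(n))$ converges. We give a short, self-contained proof. When the series converges, the greedy path has finite weight. When it diverges, one induction on generations, using only a union bound, excludes explosion. Separately, we give a direct proof of the same authors' dichotomy for linear growth in Poisson-weighted trees.
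\end{abstract}

\maketitle

\section{Introduction}

Suppose that the edges of an infinite rooted tree $T$ carry non-negative random weights, thought of as transit times, and write $m_n=m_n(T)$ for the first time at which generation $n$ is reached from the root. The sequence $m_n$ is non-decreasing. The tree is \emph{explosive} if
\[
\lim_{n\to\infty} m_n\,<\,\infty\,,
\]
and it has \emph{linear growth} if $\liminf_n m_n/n>0$.

For branching random walks, the linear behaviour of $m_n$ was established by Hammersley~\cite{Ham}, Kingman~\cite{Kin} and Biggins~\cite{Big}. For explosion of branching processes, see~\cite{Grey,ADGO13,Kom} and the recent paper~\cite{AKMS}.

Our concern is with deterministic, spherically symmetric trees. Pemantle and Peres~\cite{PP} found the criterion for explosion when the weight distribution is asymptotic to a power at $0$, and asked how far it extends. Amini, Devroye, Griffiths and Olver~\cite{ADGO} extended it to all distributions that are controlled near $0$, and showed by examples that some such hypothesis is needed. The aim of this note is to give a simpler proof of their theorem. That proof is contained in Section~\ref{sec:explosion} and quotes no other result.

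\subsection*{Basic definitions and notation}
We write $w_{vu}$ for the weight of the edge from a vertex $v$ to its child $u$. The weight of a path is the sum of the weights of its edges.

Let $\N_0=\N\cup\{0\}$, let $f:\N_0\to\N$, and let $G$ be the distribution function of a random variable $W$ with values in $[0,\infty)$. In the tree $T_f^G$, every vertex of generation $n$ has $f(n)$ children, and the edge weights are independent copies of $W$. Put
\[
a_n\,:=\,G^{-1}(1/f(n))\,=\,\inf\{x\ge0: G(x)\ge 1/f(n)\}\,.
\]
Thus $f(n)G(x)<1$ for $x<a_n$, and $f(n)G(a_n)\ge1$ if $a_n$ is finite.

\subsection{Explosion in spherically symmetric trees}
We use the terminology of~\cite{ADGO}.

\begin{definition}
The function $f$ is \emph{$G$-explosive} if $T_f^G$ is almost surely explosive, and \emph{$G$-small} if the series $\sum_n a_n$ converges.
\end{definition}

Convergence refers to the tail of the series. This matters only when $f(n)=1$ and $W$ is unbounded, in which case $a_n=\infty$. If finitely many such terms were counted, the criterion would fail even for exponential weights and $f(n)=(n+1)^2$.

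\begin{definition}
The distribution $G$ is \emph{controlled near $0$} if it is positive on $(0,\infty)$ and there is $c>1$ such that
\[
1\,<\,\liminf_{x\downarrow0}\frac{G(cx)}{G(x)}\,\le\,\limsup_{x\downarrow0}\frac{G(cx)}{G(x)}\,<\,\infty\,.
\]
\end{definition}

The \emph{greedy path} starts at the root and always follows the lightest edge to a child, with ties broken by a fixed ordering. The last assertion below is the main theorem of~\cite{ADGO} (Theorem~1.7 in the arXiv version).

\begin{theorem}\label{thm:main}
Let $G$ be controlled near $0$ and let $f$ be non-decreasing.
\begin{enumerate}[(i)]
\item If $f$ is $G$-small, then the greedy path in $T_f^G$ almost surely has finite weight.
\item If $f$ is not $G$-small, then $m_n(T_f^G)\to\infty$ almost surely.
\end{enumerate}
In particular, $f$ is $G$-small if and only if it is $G$-explosive.
\end{theorem}

The difficulty lies in (ii). Both earlier arguments divide the weights in generation $n$ by a quantity of order $a_n$, prove that the rescaled tree has linear growth, and return to the original weights through summation by parts along every path. For power laws, Pemantle and Peres obtain the linear growth from an exponential moment and the Borel--Cantelli lemma. In~\cite{ADGO}, bounded $f$ is treated separately, heavy edges are removed, the order statistics at each vertex are coupled with an inhomogeneous Poisson process, and Kingman's theorem is applied to the resulting tree.

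We replace all of these steps by one induction in the original tree (Proposition~\ref{prop:key}). It rests on a simple observation: a tail bound $\Prob{Y\ge t}\le e^{-t/b}$, valid for all real $t$, remains valid when $b$ is increased. Since the scales $a_n$ increase towards the root, such a bound passes from children to their parent.

The closest earlier argument is that of~\cite{PP}, and two of our ingredients come from there. One is the evaluation of the Laplace transform of $W$ at a parameter of order $1/a_n$ in generation $n$. The other is the use of the greedy path, which for exponential weights is attributed there to Andjel. Decomposing a passage time over the children of a vertex is standard; see~\cite{Grey,Kom,AKMS}. Inequality~\eqref{eq:laplace} below is a familiar type of estimate from the theory of dominated variation; see~\cite{GdH}. Our contribution is the induction and the resulting short proof.

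\subsection{Linear growth in Poisson-weighted trees}
In~\cite{ADGO}, Theorem~\ref{thm:main} is deduced from a result on generalizations of the Poisson-weighted infinite tree of Aldous (see~\cite{AS}). We do not need that result, but it has independent interest and also admits a short proof.

Let $\lambda\ge0$ be locally integrable on $[0,\infty)$, and suppose that $\Lambda(x):=\int_0^x\lambda$ tends to infinity. In the tree $T^\lambda$ every vertex has infinitely many children. The weights of the edges leading to them are the points of a Poisson process of intensity $\lambda$, independently for different vertices.

\begin{theorem}\label{thm:pwit}
There is a constant $\alpha\in[0,\infty)$ such that $m_n(T^\lambda)/n\to\alpha$ almost surely. Moreover, the following are equivalent:
\begin{enumerate}[(a)]
\item $\alpha>0$;
\item $\Lambda(t)=0$ for some $t>0$, or there is $C>0$ with $\Lambda(x)\le C^x$ for all $x>0$;
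\item for every $K>0$ there is $\delta>0$ with $\Prob{m_n(T^\lambda)<\delta n}\le e^{-Kn}$ for all $n$.
\end{enumerate}
\end{theorem}

This contains Theorem~1.2 of~\cite{ADGO}. The proof, in Section~\ref{sec:pwit}, uses the classical devices of first moments and an embedded Galton--Watson process~\cite{Ham,Big} in place of Kingman's theorem. We do not revisit the counterexamples or the stick-breaking application of~\cite{ADGO}.

\section{The explosion criterion}\label{sec:explosion}

In this section we prove Theorem~\ref{thm:main}. Since $G$ is controlled near $0$, there are constants $\theta>1$, $\eta>0$ and $M\ge 1/G(\eta)$ such that $\theta G(x)\le G(cx)\le MG(x)$ for $0<x\le\eta$. The upper bound also holds for $x>\eta$, because then $MG(x)\ge1$. By iteration, for all $x>0$ and $k\in\N_0$,
\begin{align}
G(c^kx)\,&\ge\,\theta^kG(x)\qquad\text{if }c^kx\le\eta\,,\label{eq:lower}\\
G(c^kx)\,&\le\,M^kG(x)\,.\label{eq:upper}
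\end{align}
By~\eqref{eq:lower} we have $G(0)\le G(c^{-k}\eta)\le\theta^{-k}$ for every $k$. Hence $G(0)=0$, and every $a_n$ is positive.

We start with the easier direction.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $g_n$ be the weight of the edge by which the greedy path leaves generation $n$. It is the minimum of $f(n)$ independent copies of $W$, so $\Prob{g_n>x}\le e^{-f(n)G(x)}$. For large $n$ the number $a_n$ is finite, and \eqref{eq:lower} gives $f(n)G(x)\ge\theta^k$ whenever $c^ka_n\le x\le\eta$. Cutting the range of integration at the points $c^ka_n$, we get
\[
\Ex{\min(g_n,\eta)}\,\le\,\int_0^\eta e^{-f(n)G(x)}\,dx\,\le\,a_n\Bigl(1+\sum_{k\ge0}c^{k+1}e^{-\theta^k}\Bigr)\,.
\]
The bracket is a finite constant. As $f$ is $G$-small, $\sum_n\min(g_n,\eta)$ has finite mean and is almost surely finite. Then only finitely many $g_n$ exceed $\eta$, and so $\lim_n m_n\le\sum_n g_n<\infty$.
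\end{proof}

The other direction rests on the following bound, which requires no regularity of $G$ or $f$.

\begin{proposition}\label{prop:key}
Let $b_0\ge b_1\ge\cdots$ be positive numbers such that
\begin{equation}\label{eq:hyp}
f(n)\,\Ex{e^{-W/b_n}}\,\le\,e^{-1}\qquad\text{for all }n\ge0\,.
\end{equation}
Then for every $N\ge 1$ and every $t\in\R$,
\[
\Prob{m_N(T_f^G)\le b_0+\dots+b_{N-1}-t}\,\le\,e^{-t/b_0}\,.
\]
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $x>0$. Split the expectation according to whether $W\le x$ or $c^kx<W\le c^{k+1}x$, and apply~\eqref{eq:upper}:
\begin{equation}\label{eq:laplace}
\Ex{e^{-W/x}}\,\le\,G(x)+\sum_{k\ge0}e^{-c^k}G(c^{k+1}x)\,\le\,A\,G(x)\,,
\end{equation}
where $A:=1+\sum_{k\ge0}M^{k+1}e^{-c^k}<\infty$. Choose $r\in\N$ with $\theta^r\ge eA$, and set
\[
b_n\,:=\,c^{-r-1}\min(a_n,\eta)\,.
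\]
This sequence is non-increasing because $f$ is non-decreasing, and $\sum_n b_n=\infty$ because $f$ is not $G$-small. Since $c^rb_n<\min(a_n,\eta)$, inequalities \eqref{eq:laplace} and \eqref{eq:lower} give
\[
f(n)\,\Ex{e^{-W/b_n}}\,\le\,A\,f(n)\,G(b_n)\,\le\,A\theta^{-r}f(n)\,G(c^rb_n)\,\le\,e^{-1}\,.
\]
So Proposition~\ref{prop:key} applies. For every $x>0$ it yields
\[
\Prob{\lim_n m_n\le x}\,\le\,\Prob{m_N\le x}\,\le\,\exp\Bigl(\frac{x-b_0-\dots-b_{N-1}}{b_0}\Bigr)\,,
\]
and the right side tends to $0$ as $N\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Fix $N$. For a vertex $v$ of generation $n\le N$, let $d(v)$ be the least weight of a path descending from $v$ to generation $N$, and put
\[
Y(v)\,:=\,b_n+\dots+b_{N-1}-d(v)\,.
\]
We show by downward induction on $n$ that
\begin{equation}\label{eq:ind}
\Prob{Y(v)\ge t}\,\le\,e^{-t/b_n}\qquad\text{for all }t\in\R\,.
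\end{equation}
The case $n=0$ is the proposition. The case $n=N$ is clear, since then $Y(v)=0$.

Let $n<N$. Every child $u$ of $v$ satisfies $\Prob{Y(u)\ge s}\le e^{-s/b_n}$ for all $s\in\R$. For $s>0$ this follows from the induction hypothesis and $b_{n+1}\le b_n$, and for $s\le0$ it is trivial. Now
\[
Y(v)\,=\,\max_{u\text{ child of }v}\bigl(Y(u)+b_n-w_{vu}\bigr)\,,
\]
and $w_{vu}$ is independent of $Y(u)$. A union bound over the children, followed by~\eqref{eq:hyp}, gives
\[
\Prob{Y(v)\ge t}\,\le\,f(n)\,\Ex{e^{-(t-b_n+W)/b_n}}\,\le\,e^{-t/b_n}\,.
\]
This proves~\eqref{eq:ind}, and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
For exponential weights of mean one we have $\Ex{e^{-W/b}}\le b$, so we may take $b_n=1/(ef(n))$. The proposition then bounds $m_N$ below by $e^{-1}\sum_{n<N}1/f(n)$, up to an error with an exponential tail. The constant $e^{-1}$ is the true asymptotic constant when $f$ is unbounded and the series diverges~\cite{PP}.
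\end{remark}

\section{Linear growth in $T^\lambda$}\label{sec:pwit}

This section proves Theorem~\ref{thm:pwit} and is independent of the previous one. Let $S(v)$ be the weight of the path from the root to $v$, and let $N_n(x)$ be the expected number of vertices $v$ of generation $n$ with $S(v)\le x$. Then $N_1=\Lambda$ and $N_n(x)\le\Lambda(x)^n<\infty$. Extending a path by $l\ge0$ edges, each of weight at most $y$, shows that
\begin{equation}\label{eq:extend}
N_{n+l}(x+ly)\,\ge\,N_n(x)\,\Lambda(y)^l\,.
\end{equation}
Fix $x_0>0$ with $\Lambda(x_0)\ge2$, and define
\[
\alpha\,:=\,\inf\{a>0: N_k(ak)>1\text{ for some }k\ge1\}\,\le\,x_0\,.
\]

\subsection{Existence of the limit}
Let $a>\alpha$, and choose $k$ with $N_k(ak)>1$. Declare the offspring of a vertex to be its descendants $k$ generations below that are joined to it by a path of weight at most $ak$. Started at any vertex, this is a Galton--Watson process with mean greater than $1$, so it survives with positive probability. The processes started at the infinitely many children of the root are independent and identically distributed. Almost surely, then, one of them survives, say the one started at $u$. It follows that $m_{1+jk}\le S(u)+ajk$ for all $j$. Since $m_n$ is monotone, $\limsup_n m_n/n\le a$.

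Now let $0<a<a'<\alpha$, and put $l=\lfloor(a'-a)n/x_0\rfloor$. By~\eqref{eq:extend} and the definition of $\alpha$,
\[
2^lN_n(an)\,\le\,N_{n+l}(an+lx_0)\,\le\,N_{n+l}\bigl(a'(n+l)\bigr)\,\le\,1\,.
\]
So $\Prob{m_n\le an}\le N_n(an)\le2^{-l}$, which is summable in $n$. The Borel--Cantelli lemma gives $\liminf_n m_n/n\ge a$ almost surely. Together, the two bounds show that $m_n/n\to\alpha$ almost surely.

\subsection{The dichotomy}
Assume (a). Take $0<2a<\alpha$ and let $p=\Lambda(a)$. If $p=0$, then (b) holds, so suppose that $p>0$. By~\eqref{eq:extend},
\[
\Lambda(an)\,p^n\,\le\,N_{n+1}(2an)\,\le\,1\qquad\text{for all }n\ge1\,.
\]
The case $n=1$ gives $p\le1$, so $\Lambda(x)\le1$ for $x\le a$. For $x>a$, take $n=\lceil x/a\rceil\le2x/a$ to get $\Lambda(x)\le p^{-2x/a}$. Thus (b) holds with $C=p^{-2/a}$.

Assume (b). If $\Lambda(t)=0$ for some $t>0$, then $m_n\ge tn$ almost surely, and (c) holds with $\delta=t$. Otherwise $\Lambda(x)\le C^x$, and we may take $C>1$. Put
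\[
\varphi(D)\,:=\,\int_0^\infty e^{-Dx}\lambda(x)\,dx\,=\,\int_0^\infty\Lambda(y/D)\,e^{-y}\,dy\,.
\]
The last integrand is at most $e^{-y/2}$ once $D\ge2\log C$, so $\varphi(D)\to0$ as $D\to\infty$ by dominated convergence. Choose $D$ with $\varphi(D)\le e^{-K-1}$. The sum of $e^{-DS(v)}$ over generation $n$ has mean $\varphi(D)^n$, and Markov's inequality gives
\[
\Prob{m_n<n/D}\,\le\,e^n\varphi(D)^n\,\le\,e^{-Kn}\,.
\]
This is (c) with $\delta=1/D$.

Finally, (c) implies (a) by the Borel--Cantelli lemma.\qed

\end{document}
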